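\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{question}{Question}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{The ultimate categorical independence ratio\\ within a single type class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
T\'oth proved that the independence ratios of the categorical powers $G^{\times k}$ of a graph $G$ converge to a parameter $a^*(G)$ defined by the expansion of the independent sets of $G$. We show that the same formula governs each single type class, that is, the vertex-transitive subgraph of $G^{\times k}$ induced by the words with prescribed letter frequencies. If the frequencies are bounded away from zero, the independence ratio of the class equals the weighted version of $a^*(G)$ up to an error $O(1/k)$, and this order is best possible. The error tends to zero whenever all letter multiplicities tend to infinity. We also characterize the frequencies for which the error eventually vanishes, by proving an Erd\H{o}s--Ko--Rado theorem over an arbitrary graph. These results answer a question of Behsaz and Hatami, and they show that the Hall ratio of $G^{\times k}$ is exactly $\chi_f(G)$ for all large $k$.
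\end{abstract}

\section{Introduction}\label{sec1}

Graphs are finite and undirected unless stated otherwise. Loops are allowed, and a looped vertex belongs to no independent set. We write $i(G)=\alpha(G)/|V(G)|$ for the \emph{independence ratio}, $N(S)$ for the set of vertices having a neighbor in $S$, and $N[S]=S\cup N(S)$. In the \emph{categorical product} $G\times H$ two pairs are adjacent when they are adjacent in both coordinates. Thus the vertices of the power $G^{\times k}$ are the words of length $k$ over $V(G)$, and two words are adjacent when their letters are adjacent in every position.

Brown, Nowakowski and Rall \cite{bnr} introduced the \emph{ultimate categorical independence ratio} $A(G)=\lim_{k\to\infty} i(G^{\times k})$. For a nonzero weight function $w:V(G)\to[0,\infty)$, let $a(w)=a(G,w)$ be the least $\beta\ge0$ such that
\[w(I)\le \beta\, w(N[I])\quad\textnormal{for every independent set $I$ of $G$}.\]
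Put $a^*(w)=a(w)$ if $a(w)\le\frac12$, and $a^*(w)=1$ otherwise. For the constant weight $\one$ we write $a(G)$ and $a^*(G)$. Settling a question of Alon and Lubetzky \cite{al} with the help of a lemma of Zhu \cite{z}, T\'oth \cite{toth} proved that
\begin{equation}\label{toth}
A(G)=a^*(G)\quad\textnormal{for every graph $G$}.
\end{equation}

The \emph{type} of a word is the vector $n=(n_v)_{v\in V(G)}$ counting the occurrences of each letter. Its \emph{length} is $|n|=\sum_v n_v$, and $m(n)$ denotes its least nonzero entry. Let $T(n)$ be the subgraph of $G^{\times |n|}$ induced by the words of type $n$, and let
\[t(n)=i(T(n)).\]
Permutations of the positions act transitively on $T(n)$. For particular graphs $G$, finding $t(n)$ is a well-known intersection problem. An edge with a loop at one end gives the Kneser graphs and the Erd\H{o}s--Ko--Rado theorem \cite{ekr}. A complete graph with $n=\one$ gives the theorem of Frankl and Deza on permutations \cite{fd}. A three-vertex path with a loop at one end gives the problem of Frankl and Kupavskii on $\{0,\pm1\}$-vectors \cite{fk}.

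Type classes also bear on a question of Behsaz and Hatami \cite{bh}. They call a vertex-transitive graph $H$ a \emph{descriptor} of $G$ if there is a measure preserving homomorphism from $H$ to $G$. (For finite graphs with the uniform measure this means that all fibers have the same size.) They observed that $A(G)\le i(H)$ for each descriptor, and asked whether this bound is always sharp.

\begin{question}[\cite{bh}]\label{q}
Is $A(G)$ the infimum of the independence ratios of the descriptors of $G$?
\end{question}

\noindent They gave an affirmative answer when $A(G)\in\{\frac12,1\}$.

\medskip

In this paper we prove that (\ref{toth}) holds within each type class, for every graph $G$. If $|n|=k$ and $m(n)\ge\delta k$, then
\begin{equation}\label{main}
a^*(n)\le t(n)\le a^*(n)+\frac{C(G,\delta)}{k},
\end{equation}
and a graph on six vertices shows that the order $1/k$ is best possible. With no assumption on the proportions of the letters, we prove that $a(n)\le\beta\le\frac12$ implies $t(n)\le\beta+C'(G,\beta)/m(n)$. Hence $t(n)-a^*(n)\to0$ as soon as $m(n)\to\infty$ (Theorem~\ref{mainthm}). We then determine exactly the types $n$ for which
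\[t(mn)=a^*(n)\quad\textnormal{for all large integers $m$}\]
(Theorem~\ref{charthm}). In the basic case of this characterization we also find all maximum independent sets (Theorem~\ref{ekrthm}).

Inequality (\ref{main}) contains the hard direction of (\ref{toth}). Indeed, if $U$ is independent in $G^{\times j}$, then the words of type $m\one$ beginning with an element of $U$ form an independent set, whose density tends to $|U|/|V(G)|^j$. So $A(G)\le\lim_m t(m\one)=a^*(G)$. This argument cannot be reversed: a type class is a vanishing fraction of the power, and independent sets of different classes may have edges between them.

Section~\ref{sec2} collects the tools. These are the partition of Zhu, T\'oth's theorem (needed only for powers of bounded exponent), and two results of Filmus, O'Donnell and Wu \cite{fow}. Section~\ref{sec3} contains the proofs. The main device is to attach a leaf to every vertex of $G$ and to use the leaves as wildcards, which lets us compare different type classes. Obtaining a junta from the slow growth of a density is an idea of Dinur and Safra \cite{ds}, and passing from a junta approximation to an exact result follows the scheme of the junta method \cite{df,kl}. In Section~\ref{sec4} we answer Question~\ref{q} affirmatively, and show that the limit in T\'oth's theorem on the ultimate direct Hall ratio \cite{hall} is reached at a finite power.

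\section{Tools}\label{sec2}

\subsection{Zhu's partition}

For a set $S$ of vertices put $S^\circ=S\setminus N(S)$ and $\partial S=S\triangle N(S)$. The set $S^\circ$ is independent and $N(S^\circ)\subseteq N(S)\setminus S$. Hence $N[S^\circ]\subseteq\partial S$, and for every weight function
\begin{equation}\label{bd}
w(S^\circ)\le a(w)\,w(\partial S).
\end{equation}

Let $F$ and $H$ be graphs with probability measures $\mu$ and $\nu$, and let $\lambda=\mu\times\nu$. For $Z\subseteq V(F\times H)$, $x\in V(F)$ and $y\in V(H)$ we denote the sections of $Z$ by $Z(y)\subseteq V(F)$ and $Z(x)\subseteq V(H)$. Let $N^F(Z)=\{(x,y):x\in N(Z(y))\}$ and $N^H(Z)=\{(x,y):y\in N(Z(x))\}$. The first lemma is the argument of \cite{z} and \cite[Theorem 2]{toth}, with the slack kept.

\begin{lemma}\label{zhu}
Let $U$ be independent in $F\times H$, let $c\ge a(H,\nu)$, and put $\theta=\E_y\,\mu(\partial U(y))$. Then
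\[c-\lambda(U)\ \ge\ \E_y\big[c\,\mu(\partial U(y))-\mu(U(y)^\circ)\big]\ \ge\ (c-a(F,\mu))\,\theta
\qquad\textnormal{and}\qquad \theta\ge\E_x\big(\nu(U(x))-c\big)_+ .\]
In particular $\lambda(U)\le\max\{a(F,\mu),a(H,\nu)\}$.
\end{lemma}

\begin{proof}
Define $A\subseteq U$ by $A(y)=U(y)^\circ$, and let $B=U\setminus A$. Suppose that $(x,y')\in B$ and $y$ is adjacent to $y'$. Since $x\in N(U(y'))$, we have $(x,y)\in N(U)$, so $x\notin U(y)$. Also $x\notin N(U(y))$, because $(x,y')$ has no neighbor in $U$. It follows that every $B(x)$ is independent, and that
\begin{equation}\label{disj}
x\notin\partial U(y)\quad\textnormal{for all }(x,y)\in B\cup N^H(B).
\end{equation}
Therefore $\lambda(B)\le c\,\lambda(B\cup N^H(B))\le c(1-\theta)$. Adding $\lambda(A)=\E_y\,\mu(U(y)^\circ)$ gives the first inequality, and (\ref{bd}) gives the second. The bound on $\theta$ follows from $\theta\ge\lambda(A)$ and $\nu(B(x))\le c$.
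\end{proof}

A nonempty independent set $I$ is \emph{tight} for a positive weight function $w$ if $w(I)=a(w)w(N[I])$. It is \emph{dominating} if $N[I]=V(G)$. Adapting a term of Zhang \cite{zh}, we call a positive $w$ \emph{primitive} if $0<a(w)<\frac12$ and all tight sets are dominating.

If $w$ is positive and $a(w)<\frac12$, then no component of $G$ is bipartite, as its heavier side would violate this inequality. If $w$ is primitive, then $G$ is also connected, since a nonempty intersection of a tight set with a component is tight. In that case all powers of $G$ are connected. By a \emph{star over $I$} we mean a set of words of the form $\{x:x_i\in I\}$.

The first assertion of the next lemma is the weighted form of \cite[Theorem 3]{toth} for powers. We recall T\'oth's proof, because we need its case of equality.

\begin{lemma}\label{power}
If $\mu$ is a probability measure on $V(G)$ with $a(\mu)\le\frac12$, then $a(G^{\times j},\mu^j)=a(\mu)$ for every $j\ge1$. If $\mu$ is primitive, then every tight set of $\mu^j$ is a star over a tight set of $\mu$, and in particular it is dominating.
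\end{lemma}

\begin{proof}
Stars show that $a(\mu^j)\ge a(\mu)$. If $a(\mu)=0$, all vertices of positive measure are looped and the claim is clear. Otherwise let $b=1/a(\mu)-1\ge1$. We use induction, with $F=G$ and $H=G^{\times(j-1)}$.

Take $U,A,B$ as above, and set $M=N^F(A)\setminus N(U)$ and $Z=B\cup M$. Note that $M\cap U=\emptyset$. Each $(x,y)\in Z$ satisfies $x\in N(U(y))$, so $N^H(Z)\subseteq N(U)$. Moreover $Z\cap N(U)=\emptyset$. Hence the sections $Z(x)$ are independent, and $N^H(Z)$ is disjoint from $N^F(A)$. Thus
\[\lambda(N(U))\ge\lambda(N^F(A))-\lambda(M)+\lambda(N^H(Z))\ge b\,\lambda(U)+(b-1)\lambda(M),\]
which proves the first assertion.

Let $\mu$ be primitive and $U$ tight. Then $b>1$, so $M=\emptyset$ and $N(U)=N^F(A)\cup N^H(B)$. Furthermore, all nonempty sections $A(y)$ and $B(x)$ are tight, hence dominating. By (\ref{disj}), one of $A$ and $B$ is empty. If $B=\emptyset$, then $N(U)=N^F(U)$, so $N(U(y))\subseteq N(U(y'))$ for adjacent $y,y'$. As $H$ is connected, $N(U(y))$ is the same nonempty set for all $y$, and each $U(y)$ is its complement. So $U=I\times V(H)$ with $I$ tight. If $A=\emptyset$, the same reasoning gives $U=V(F)\times I'$ with $I'$ tight in $H$, and the induction hypothesis applies.
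\end{proof}

\subsection{Type classes}

We identify $T(n)$ with its vertex set and write $\vol(S)=|S|/|T(n)|$ for $S\subseteq T(n)$. We use two standard averaging facts. First, if $H'$ has a homomorphism to a vertex-transitive graph $H$, then $i(H)\le i(H')$ \cite{ac}. Second, in a biregular bipartite graph with at least one edge, the neighborhood of a subset of one side has at least the density of that subset.

\begin{lemma}\label{basic}
(1) We have $t(n)\ge a^*(n)$. If $a(n)\le\frac12$, then $T(n)$ has an edge (possibly a loop) and $t(n)\le\frac12$. In particular $t(n)=a^*(n)$ when $a(n)\ge\frac12$.\\
(2) Every vertex-transitive graph $H$ satisfies $a(H)=i(H)$.\\
(3) For any two types, $t(n+n')\le\max\{t(n),t(n')\}$.
\end{lemma}

\begin{proof}
(1) Let $I$ be independent with $n(N[I])>0$. As in \cite{bnr}, take the words whose first letter from $N[I]$ lies in $I$. They form an independent set of density $n(I)/n(N[I])$. If $n(I)>n(N(I))$ for some $I$, then $T(n)$ has no edge at all. If $a(n)\le\frac12$, then (\ref{bd}) gives $n(S)\le n(N(S))$ for all $S$, and Hall's theorem provides two adjacent words of type $n$. So $t(n)\le i(K_2)=\frac12$.

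(2) This is known \cite{zh}. If $I$ is independent and $S$ is a maximum independent set, then $I\cup(S\setminus N[I])$ is independent, so $|I|\le|S\cap N[I]|$. Averaging over the automorphic images of $S$ gives $a(H)\le i(H)$. The reverse inequality is trivial.

(3) Concatenation maps $T(n)\times T(n')$ homomorphically into $T(n+n')$. Apply Lemma~\ref{zhu} and~(2).
\end{proof}

\subsection{Juntas}

A subset of a type class is a \emph{$j$-junta} if membership depends only on the letters in some fixed set of at most $j$ positions. Two sets are \emph{$\eps$-close} if their symmetric difference has density at most $\eps$. For $S\subseteq T(p)$, let $\mathcal E(S)$ be the probability that exactly one of $z$ and $z^\tau$ lies in $S$, where $z\in T(p)$ and the transposition $\tau$ of the positions are uniformly random. We use the following forms of the log-Sobolev inequality and of the Friedgut junta theorem for multislices.

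\begin{theorem}[\cite{fow}]\label{fow}
Let $|p|=k$, $m(p)\ge\gamma k$ and $\emptyset\ne S\subseteq T(p)$.\\
(1) $\mathcal E(S)\ge \frac{c_\gamma}{k}\vol(S)\ln\frac1{\vol(S)}$, where $c_\gamma>0$ depends only on $\gamma$.\\
(2) If $\mathcal E(S)\le K/k$ and $\eps>0$, then $S$ is $\eps$-close to a $j$-junta, where $j$ depends only on $\gamma,K,\eps$.
\end{theorem}

We need a version that tolerates rare letters. For distinct letters $g,h$ occurring in $p$, let $\sigma_{gh}(S)$ be the probability that exactly one of $z,z'$ lies in $S$, where $z$ is uniform and $z'$ arises by exchanging a random occurrence of $g$ with a random occurrence of $h$. Let $\sigma(S)=\max_{g,h}\sigma_{gh}(S)$. Clearly $\mathcal E(S)\le\sigma(S)$.

The pairs $(z,z')$ differing by an exchange of $g$ and $h$ form a single orbit under the permutations of the positions. Two words $z,z'$ of type $p$ at Hamming distance $D$ are joined by at most $D$ exchanges. So for a uniformly random permutation $\pi$,
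\begin{equation}\label{ham}
\Pr\big[1_S(z^\pi)\ne1_S(z'^\pi)\big]\le D\,\sigma(S).
\end{equation}

\begin{lemma}\label{junta}
Let $p$ be any type of length $k$ on $r$ letters, and let $K,\eps>0$. Every $S\subseteq T(p)$ with $\sigma(S)\le K/k$ is $\eps$-close to a $j$-junta, where $j$ depends only on $r,K,\eps$.
\end{lemma}

\begin{proof}
Let $\gamma=\min\{1/r,\eps/(12rK)\}$. Let $\psi$ replace all letters of multiplicity less than $\gamma k$ by a fixed most frequent letter. It commutes with the permutations of the positions, and maps $T(p)$ onto a class $T(p')$ with $m(p')\ge\gamma k$. For $x\in T(p')$ let $f(x)$ be the density of $S$ in $\psi^{-1}(x)$. Two words with the same image differ in at most $2r\gamma k$ positions, so (\ref{ham}) gives
\[\E_z|1_S(z)-f(\psi(z))|\le2r\gamma K\le\eps/6.\]
Also $\int_0^1\mathcal E(\{f>\kappa\})\,d\kappa=\E|f(x)-f(x^\tau)|\le\mathcal E(S)\le K/k$. So for some $\kappa\in[\frac13,\frac23]$ the set $S'=\{f>\kappa\}$ has $\mathcal E(S')\le3K/k$. By Theorem~\ref{fow}, $S'$ is $\eps/2$-close to a junta of bounded size, and hence so is $\psi^{-1}(S')$. By the displayed inequality, $\psi^{-1}(S')$ is $\eps/2$-close to $S$.
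\end{proof}

\section{Proofs}\label{sec3}

In Subsection~\ref{subsec31} we develop the comparison between type classes. Subsection~\ref{subsec32} gives the upper bound for $t(n)$, and Subsection~\ref{subsec33} deals with exact equality.

\subsection{Leaves as wildcards}\label{subsec31}

In this subsection $G$ is connected and not bipartite, and $V=V(G)$. Let $G^+$ arise from $G$ by adding, for each $v\in V$, a new vertex $\hat v$ adjacent only to $v$. Words and types are now taken over $V(G^+)$. For a type supported on $V$ this changes neither $a$ nor $t$.

Write $z\succeq x$ if in each position either $z_i=x_i$, or $z_i=\hat v$ and $x_i\in N_G(v)$ for some $v$. This relation is transitive, and
\begin{equation}\label{dom}
\textnormal{if $z\succeq x$, then every neighbor of $z$ is a neighbor of $x$.}
\end{equation}
Let $e_g$ be the unit vector of the letter $g$. We call the vectors $e_{\hat v}-e_u$, with $v\in V$ and $u\in N_G(v)$, the \emph{generators}. Let $d$ be their sum, and let $\Lambda$ be the set of their nonnegative integer combinations. The pairs $\{\hat v,u\}$ corresponding to the generators are the edges of the connected graph $G\times K_2$. Following a path in it, we can write any $e_g-e_h$ as a signed sum of distinct generators. Hence
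\begin{equation}\label{flex}
d+e_g-e_h\in\Lambda\quad\textnormal{for all }g,h\in V(G^+).
\end{equation}

Let $p,q$ be types with $q-p\in\Lambda$. Replacing leaves as the generators prescribe turns a word $z$ of type $q$ into a word $x\preceq z$ of type $p$. So $\succeq$ is a nonempty biregular relation between $T(q)$ and $T(p)$. For $S\subseteq T(p)$ define
\[S^q=\{z\in T(q): z\succeq x\textnormal{ for some }x\in S\}.\]
Then $\vol(S^q)\ge\vol(S)$. By (\ref{dom}), if $S$ is independent then so is $S^q$. The gain in density controls $\sigma(S)$.

\begin{lemma}\label{growth}
There is $C_0=C_0(G)$ such that, whenever $p$ and $p+d$ are types and $S\subseteq T(p)$,
\[\sigma(S)\le C_0\big(\vol(S^{p+d})-\vol(S)\big).\]
\end{lemma}

\begin{proof}
Call two distinct letters $g,h$ occurring in $p$ \emph{linked} if they have a common neighbor $v\in V$. Let $x,x'\in T(p)$ differ by an exchange of such letters. Writing $\hat v$ in both exchanged positions gives a word $y\succeq x,x'$, whose type is $p$ plus one generator or two distinct generators. So there is $z\in T(p+d)$ with $z\succeq y$. Applying a common random permutation to $z,x,x'$ we get
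\[\vol(S^{p+d})\ge\Pr[x^\pi\in S\textnormal{ or }x'^\pi\in S]=\vol(S)+\tfrac12\sigma_{gh}(S).\]

All letters of $V$ occur in $p$, since $p+d\ge0$. Any two of them are joined by an even walk in $G$, and an occurring leaf $\hat v$ is linked to the elements of $N_G(v)$. So any two occurring letters are joined by a chain of links. Finally, for distinct occurring letters $f,g,h$, the three exchanges
\[(g,h,f)\to(f,h,g)\to(h,f,g)\to(h,g,f)\]
show that $\sigma_{gh}\le2\sigma_{gf}+\sigma_{fh}$. The lemma follows by induction along a shortest chain.
\end{proof}

Next we turn an independent set of a type class into one of a product. Fix a vertex $v_0\in V$. Let $U\subseteq T(p)$ be independent, let $J$ be a set of $j$ positions, and suppose that
\[q=p+j(d-e_{v_0})\]
is a type. Its length is $|p|-j$. For a word $x$ on the positions $J$, let $p_x=p-\sum_{i\in J}e_{x_i}$. Let $U_x\subseteq T(p_x)$ consist of the words that complete $x$ to an element of $U$, and put $f(x)=\vol(U_x)$. By (\ref{flex}) we have $q-p_x\in\Lambda$, so we may define
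\begin{equation}\label{tilde}
\widetilde U=\{(x,y): y\in (U_x)^q\}.
\end{equation}
(If $p_x$ has a negative entry, we let $\widetilde U(x)=\emptyset$ and $f(x)=0$.) By (\ref{dom}), $\widetilde U$ is independent in $(G^+)^{\times j}\times T(q)$, and $\vol(\widetilde U(x))\ge f(x)$ for all $x$. Comparing sampling with and without replacement, we also see that the restriction to $J$ of a uniform word of $T(p)$ has total variation distance at most $j^2/|p|$ from the product measure $(p/|p|)^j$.

\subsection{Upper bound for $t(n)$}\label{subsec32}

We first find a nearby type at which adding leaves increases $t$ only slowly. There a maximum independent set is close to a junta, and Lemma~\ref{zhu} forces $t$ to be close to $a$.

\begin{proposition}\label{prop}
Let $G$ be a connected non-bipartite graph with an unlooped vertex, and let $0<\delta\le1$. There is $C=C(G,\delta)$ with the following property. If $n$ is a type of length $k$ over $G^+$ with $a(n)\le\frac12$ and $n_v\ge\delta k$ for all $v\in V$, then $t(n)\le a(n)+C/k$.
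\end{proposition}

\begin{proof}
Let $\eta=\delta/(2|V|+2)$, and consider the types
\[p=n+sd-s'e_{v_0},\qquad s,s'\in\mathbb Z,\quad 0\le s'\le s\le\eta k.\]
They satisfy $k/2\le|p|\le k$ and $p_v\ge\delta k/2$ for $v\in V$. A star over an unlooped vertex of $G$ shows that $t(p)\ge\delta/2$. Each nonempty $I\subseteq V(G^+)$ has $p(N[I])\ge\delta k/2$. Hence there is $L=L(G,\delta)$ such that $a(p)$ changes by at most $Lj/k$ when $s$ and $s'$ change by at most $j$. Put $K=L+1/\eta$ and $\Delta(p)=t(p)-a(p)$.

Suppose that $\Delta(n)>C/k$, where $C\ge K$ is sufficiently large in terms of $G$ and $\delta$. As $t(n)\le\frac12$, we have $k>2C$.

\medskip

In the \textbf{first step} we choose the type. Among the pairs $(s,s')$ with $a(p)\le\frac12$ take one maximizing $\Delta(p)-s/(\eta k)$. Comparing it with $(0,0)$ and using $t(p)\le\frac12$, we get
\[\Delta(p)>C/k,\qquad s\le\eta k/2,\qquad a(p)<\tfrac12-C/k.\]
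Let $1\le j\le C/K$. Then $j\le\eta k/2$ and $Lj\le C$, so the pairs $(s+j,s')$ and $(s+j,s'+j)$ also take part in the maximization. Consequently
\begin{equation}\label{slow}
t(p')\le\min\Big\{\frac12,\ t(p)+\frac{Kj}k\Big\}\quad\textnormal{for }p'=p+jd\textnormal{ and for }p'=p+j(d-e_{v_0}).
\end{equation}

Let $U$ be a maximum independent set of $T(p)$. Since $U^{p+d}$ is independent, Lemma~\ref{growth} and (\ref{slow}) with $j=1$ give $\sigma(U)\le C_0K/|p|$. By Lemma~\ref{junta}, $U$ is $\delta/4$-close to a junta on a set $J$ of $j\ge1$ positions, where $j$ depends only on $G$ and $\delta$, and not on $C$. So we may assume that $C\ge Kj$.

\medskip

In the \textbf{second step} we split off the positions in $J$. Take $q$, $f$ and $\widetilde U$ as in (\ref{tilde}). When $x$ is the restriction to $J$ of a uniform word of $T(p)$, we have $\E f(x)=t(p)\ge\delta/2$ and $\E\min\{f(x),1-f(x)\}\le\delta/4$. The identity $2(f-\frac12)_+=f-\min\{f,1-f\}$ then gives $\E(f(x)-\frac12)_+\ge\delta/8$. Passing to the measure $(p/|p|)^j$ changes these expectations by at most $2j^2/k$.

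Apply Lemma~\ref{zhu} to $\widetilde U$, where $F=(G^+)^{\times j}$ carries this product measure, $H=T(q)$ carries the uniform measure, and $c=\min\{\frac12,t(p)+Kj/k\}$. This is allowed, since $a(H)=t(q)\le c$ by Lemma~\ref{basic} and (\ref{slow}). For large $C$ we obtain
\[\lambda(\widetilde U)\ge t(p)-\frac{2j^2}k,\qquad \theta\ge\frac\delta8-\frac{2j^2}k\ge\frac\delta{10}.\]
By Lemma~\ref{power} the value of $a$ for $F$ is $a(p)$. As $c\ge t(p)$, it follows that
\[\frac\delta{10}\,\Delta(p)\le(c-a(p))\,\theta\le c-\lambda(\widetilde U)\le\frac{Kj+2j^2}k .\]
This contradicts $\Delta(p)>C/k$ once $C\ge10(Kj+2j^2)/\delta$.
\end{proof}

\begin{theorem}\label{mainthm}
Let $G$ be any graph.\\
(1) For every $\delta>0$ there is $C$ such that all types with $m(n)\ge\delta|n|$ satisfy
\[a^*(n)\le t(n)\le a^*(n)+\frac C{|n|}.\]
(2) For every $\beta\in[0,\frac12]$ there is $C'$ such that all types with $a(n)\le\beta$ satisfy $t(n)\le\beta+C'/m(n)$.\\
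(3) As $m(n)\to\infty$, we have $t(n)-a^*(n)\to0$, uniformly over all types.
\end{theorem}

\begin{proof}
Passing to one of the finitely many induced subgraphs, we may assume that $n$ is positive. By Lemma~\ref{basic} we need only prove the upper bounds, and only for $a(n)<\frac12$ and $\beta<\frac12$.

(1) No component of $G$ is bipartite. The restriction $n'$ of $n$ to a component has $a(n')\le a(n)$ and $|n'|\ge\delta|n|$. If all vertices of the component are looped, then $t(n')=0$. Otherwise Proposition~\ref{prop} applies to $n'$. We conclude by Lemma~\ref{basic}(3).

(2) The implied constants below depend on $G$ and $\beta$, and we may assume that $m=m(n)$ is large. The vectors $w\ge0$ satisfying $w(I)\le\beta w(N[I])$ for all independent $I$ form a polyhedral cone. Fix nonzero vectors $r_1,\dots,r_h$ generating it, write $n=\sum_i c_ir_i$ with $c_i\ge0$, and let $P=\{i:c_i\ge2m\}$. Then $n$ is the sum of the following elements of the cone:
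\[w_i=(c_i-m)r_i\quad(i\in P),\qquad w_0=\sum_{i\in P}mr_i+\sum_{i\notin P}c_ir_i .\]
All entries of $w_0$ are $O(m)$. They are also $\Omega(m)$, since for each $v$ either $r_i(v)>0$ for some $i\in P$, or $w_0(v)=n_v$. So in each of these vectors the nonzero entries are $\Omega(m)$ and have bounded ratios.

Round the entries of $w_i$ down for $i\in P$, and add the remainders to $w_0$. This changes each entry by $O(1)$ and preserves the supports. We have now written $n$ as a sum of types $n'$ with $|n'|=\Omega(m)$, $m(n')=\Omega(|n'|)$ and $a(n')\le\beta+O(1/m)<\frac12$. Part (1) and Lemma~\ref{basic}(3) give $t(n)\le\beta+O(1/m)$.

(3) Given $\eps>0$, apply (2) with $\beta=\frac12$ and with the finitely many multiples of $\eps$ in $[0,\frac12]$.
\end{proof}

\medskip

The error terms have the right order. Let $G$ consist of a triangle $R$, a further vertex $v$, and two nonadjacent vertices $u_1,u_2$ joined to $v$ and to all of $R$. The nonempty independent sets are the singletons, $\{u_1,u_2\}$, and the pairs $\{v,r\}$ with $r\in R$, so $a(G)=\frac13$. The words with $x_1=v$, together with those with $x_1\in R$ and $x_2\in\{u_1,u_2\}$, form an independent set. Hence
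\begin{equation}\label{example}
t(m\one)\ge\frac16+\frac12\cdot\frac{2m}{6m-1}=\frac13+\frac1{6(6m-1)}.
\end{equation}
Now add a disjoint triangle whose letters have a common, arbitrarily large multiplicity. The value of $a$ stays $\frac13$, and the lower bound persists, since deleting the new letters from a word is a homomorphism with equal fibers. So $m(n)$ cannot be replaced by $|n|$ in (2) or (3).

\subsection{Exact equality}\label{subsec33}

\begin{theorem}\label{ekrthm}
Let $\mu$ be a primitive probability measure on $V(G)$. If $|n|$ is sufficiently large and $n/|n|$ is sufficiently close to $\mu$, then $t(n)=a(n)$, and every maximum independent set of $T(n)$ is a star over a tight set of $\mu$.
\end{theorem}

\begin{proof}
Consider any sequence of types with $k=|n|\to\infty$ and $n/k\to\mu$, and a maximum independent set $U$ in each $T(n)$. It suffices to show that $U$ is eventually a star over a tight set $I$, for then $t(n)=n(I)/k\le a(n)$. Let $\beta=a(\mu)\in(0,\frac12)$. The graph $G$ satisfies the hypotheses of Proposition~\ref{prop}, and $\vol(U)\to\beta$.

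\medskip

In the \textbf{first step} we show that $U$ is $o(1)$-close to such a star. By Proposition~\ref{prop},
\[t(n+d)\le a(n+d)+O(1/k)=a(n)+O(1/k)\le t(n)+O(1/k).\]
So $\sigma(U)=O(1/k)$ by Lemma~\ref{growth}. Fix $0<\eps<\beta/3$. By Lemma~\ref{junta}, $U$ is $\eps$-close to a set $\{z:z_J\in W\}$, where $W\subseteq V^J$ and $j=|J|$ does not depend on $k$.

Take $q$, $f$ and $\widetilde U$ as in (\ref{tilde}), with $p=n$. Since $n$ contains no leaves, $\widetilde U$ lies in $G^{\times j}\times T(q)$. We give $G^{\times j}$ the measure $\mu^j$. Then $\E_xf(x)=\beta+o(1)$, and $t(q)=\beta+o(1)$ by Proposition~\ref{prop} and Lemma~\ref{basic}. Lemmas~\ref{zhu} and~\ref{power} give $\E_xf(x)\le\lambda(\widetilde U)\le\max\{\beta,t(q)\}$. Therefore $\E_x|\vol(\widetilde U(x))-f(x)|=o(1)$, and so
\begin{equation}\label{close}
\E_y\,\mu^j(\widetilde U(y)\triangle W)=\E_x|\vol(\widetilde U(x))-1_W(x)|\le\eps+o(1).
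\end{equation}
Lemma~\ref{zhu} with $c=t(q)$ also gives
\[\E_y\big[\beta\,\mu^j(\partial\widetilde U(y))-\mu^j(\widetilde U(y)^\circ)\big]\le o(1).\]
The expression in brackets is nonnegative by (\ref{bd}), and it takes values in a fixed finite set. Hence with probability $1-o(1)$ the section $S=\widetilde U(y)$ satisfies $\mu^j(S^\circ)=\beta\mu^j(\partial S)$.

Consider such a section. If $S^\circ=\emptyset$, then $S=N(S)$, so by connectivity $S=\emptyset$ or $S=V^J$. Otherwise $S^\circ$ is tight. By Lemma~\ref{power} it is a dominating star over a tight set, and $S=S^\circ$ because $S\cap N(S^\circ)=\emptyset$. By (\ref{close}) one of these sections has $\mu^j(S\triangle W)\le\eps+o(1)$. Then $U$ is $(2\eps+o(1))$-close to $\{z:z_J\in S\}$. As $\vol(U)\to\beta$, the set $S$ is neither empty nor $V^J$, so it is a star. Since $\eps$ can be arbitrarily small, the first step is complete.

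\medskip

In the \textbf{second step} we remove the error. After permuting the positions, $U$ is $o(1)$-close to $D=\{z:z_1\in I\}$, where $I$ is tight. For $v\in V$ let $U_v\subseteq T(n-e_v)$ be the set of completions of the first letter $v$ to an element of $U$. Choose $v\notin I$ maximizing $\rho=\vol(U_v)$. If $\rho=0$, then $U\subseteq D$, and $U=D$ by maximality. So suppose that $\rho>0$ along a subsequence. As $I$ is dominating, $v$ has a neighbor $u\in I$. Put $\xi=1-\vol(U_u)=o(1)$.

Fix a small $\eta>0$, and let $S_s=(U_v)^{n-e_v+sd}$ for integers $0\le s\le\eta k$. We claim that
\begin{equation}\label{squeeze}
\rho\le\vol(S_s)\le\xi.
\end{equation}
The lower bound is clear. There is no edge between $U_v$ and $U_u$, so by (\ref{dom}) there is none between $S_s$ and $U_u$. By biregularity, it is enough to exhibit one edge between $T(n-e_v+sd)$ and $T(n-e_u)$. For small $\eta$ and large $k$ the type
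\[n'=n-e_u-e_v-s\sum_{w\in V}|N_G(w)|\,e_w\]
has $a(n')<\frac12$, so there are two adjacent words of type $n'$. Append $u$ to the first and $v$ to the second. Then, for each $w\in V$, append $s|N_G(w)|$ copies of $\hat w$ to the first and as many copies of $w$ to the second. This gives the required edge and proves (\ref{squeeze}).

For $\eta k/2\le s\le\eta k-1$, every letter of $G^+$ has multiplicity $\Omega(k)$ in $n-e_v+sd$. Also $S_{s+1}\supseteq (S_s)^{n-e_v+(s+1)d}$. So Lemma~\ref{growth}, Theorem~\ref{fow}(1) and (\ref{squeeze}) yield
\[\vol(S_{s+1})-\vol(S_s)\ge\frac{\mathcal E(S_s)}{C_0}=\Omega\Big(\frac{\rho\ln(1/\xi)}k\Big).\]
Summing over $s$ gives $\xi=\Omega(\rho\ln(1/\xi))$, and thus $\rho=o(\xi)$. For large $k$ it follows that
\[\vol(D\setminus U)\ge\frac{n_u}k\,\xi>\rho\ge\vol(U\setminus D).\]
Since $D$ is independent, this contradicts the maximality of $U$.
\end{proof}

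\medskip

Some lower bound on $|n|$ is necessary. For two triangles sharing a vertex, the uniform measure is primitive and $a(G)=\frac25$. However, every permutation of $V(G)$ sending each vertex to a neighbor is odd. So $T(\one)$ is bipartite and $t(\one)=\frac12$.

We can now decide when the error term vanishes. By Lemma~\ref{basic} it always does for $a(n)\ge\frac12$.

\begin{theorem}\label{charthm}
Let $n$ be a type with $\beta=a(n)<\frac12$. The following are equivalent.\\
(i) $t(mn)=\beta$ for some positive integer $m$.\\
(ii) $t(mn)=\beta$ for all sufficiently large $m$.\\
(iii) The support of $n$ has a partition such that, for every part $X$, every nonempty independent set $I\subseteq X$ satisfies $n(I)\le\beta\,n(N[I]\cap X)$, with equality only if $X\subseteq N[I]$.
\end{theorem}

\begin{proof}
Assume (iii). For each part $X$, either all its vertices are looped, or $a(n|_X)<\beta$, or $n|_X$ is primitive on $G[X]$ with $a(n|_X)=\beta$. In all three cases $t(mn|_X)\le\beta$ for large $m$: trivially, by Theorem~\ref{mainthm}, and by Theorem~\ref{ekrthm}, respectively. Now Lemma~\ref{basic} gives (ii), and (ii) clearly implies (i).

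Assume (i), and put $p=mn$. Among the partitions of the support with $t(p|_X)\le\beta$ for every part $X$, take one with the most parts. The inequality in (iii) holds by Lemma~\ref{basic}(1). Suppose that equality holds for some $I\subseteq X$, while $R=X\setminus N[I]$ is nonempty.

Let $Z\subseteq T(p|_X)$ consist of the words whose first $p(R)$ letters lie in $R$. It induces the graph $T(p|_R)\times T(p|_{X\setminus R})$. Let $W$ consist of the words of $T(p|_X)\setminus Z$ whose first letter from $N[I]$ lies in $I$. This set is independent and has density $\beta$ in $T(p|_X)\setminus Z$. Each word of $W$ has a letter of $I$ among its first $p(R)$ letters, so it has no neighbor in $Z$. Hence we can add to $W$ any independent subset of $Z$, and $t(p|_X)\le\beta$ forces $i(Z)\le\beta$. The independence ratio of a product is at least that of each factor, so $t(p|_R)\le\beta$ and $t(p|_{X\setminus R})\le\beta$. Thus $X$ can be split further, a contradiction.
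\end{proof}

\section{Further consequences}\label{sec4}

We first answer Question~\ref{q}, and decide when one finite descriptor suffices.

\begin{corollary}\label{desc}
For every graph $G$, $A(G)$ is the infimum of $i(H)$ over the finite descriptors $H$ of $G$. The infimum is attained if and only if $a(G)\ge\frac12$ or the type $\one$ satisfies condition (iii) of Theorem~\ref{charthm}.
\end{corollary}

\begin{proof}
Mapping a word to its first letter makes $T(m\one)$ a descriptor, and $t(m\one)\to a^*(G)=A(G)$. Conversely, let $H$ be a finite descriptor with homomorphism $\varphi$. Then $h\mapsto(\varphi(gh))_{g\in\operatorname{Aut}(H)}$ is a homomorphism from $H$ to some $T(m\one)$, so $i(H)\ge t(m\one)\ge A(G)$. Hence the infimum is $A(G)$, and it is attained exactly when $t(m\one)=a^*(G)$ for some $m$. Apply Lemma~\ref{basic} and Theorem~\ref{charthm}.
\end{proof}

By (\ref{example}), the infimum is not attained for our six-vertex graph.

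In \cite{bh} the graph $G$ may carry any probability measure $\mu$, and descriptors may be infinite measure spaces. The answer is affirmative in this generality too. It is shown there that the limiting independence measure of the powers is at least $a(\mu)$ and at most that of any descriptor, and the case $a(\mu)\ge\frac12$ is settled. So let $a(\mu)<\frac12$ and $\eps>0$. By Theorem~\ref{mainthm} we can write $\mu$ as a finite convex combination $\sum_i c_i\,p_i/|p_i|$, where the $p_i$ are long types with the same support as $\mu$, with frequencies close to $\mu$, and with $t(p_i)\le a(\mu)+\eps$. The product of the graphs $T(p_i)$ has independence ratio at most $a(\mu)+\eps$, by Lemmas~\ref{zhu} and~\ref{basic}(2). Take disjoint copies of this product indexed by a circle of length one, and divide the circle into arcs of lengths $c_i$. On the $i$th arc, map a vertex to the first letter of its $i$th factor. This is a descriptor of $(G,\mu)$ with independence measure at most $a(\mu)+\eps$.

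\medskip

The \emph{Hall ratio} of a loopless graph is the maximum of $1/i(H)$ over its nonempty subgraphs $H$. It is at most the fractional chromatic number $\chi_f$. Confirming a conjecture of Simonyi \cite{sim}, T\'oth \cite{hall} proved that the Hall ratio of $G^{\times k}$ converges to $\chi_f(G)$. In fact the sequence is eventually constant.

\begin{corollary}
Let $G$ be a loopless graph. For all sufficiently large $k$, the power $G^{\times k}$ has a vertex-transitive induced subgraph $H$ with $1/i(H)=\chi_f(G)$. In particular, the Hall ratio of $G^{\times k}$ equals $\chi_f(G)$.
\end{corollary}

\begin{proof}
Every subgraph $H$ of a power maps homomorphically to $G$, so $1/i(H)\le\chi_f(G)$. Repeating the last letter embeds each power into the next as an induced subgraph. So it suffices to find, in one power, a vertex-transitive induced subgraph $H$ with $i(H)\le\beta$, where $\beta=1/\chi_f(G)$.

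If $\chi_f(G)\le2$, a vertex or an edge will do. Otherwise $\beta<\frac12$, and we may assume that every proper induced subgraph of $G$ has smaller fractional chromatic number. Scale an optimal rational fractional clique to a type $n$. It is positive by the minimality of $G$, and $n(I)\le\beta|n|$ for all independent $I$.

Let $I$ be a nonempty independent set with $R=V(G)\setminus N[I]\ne\emptyset$. Since $\chi_f(G[R])<1/\beta$, there is an independent $I'\subseteq R$ with $n(I')>\beta n(R)$. As $I\cup I'$ is independent, we get $n(I)<\beta n(N[I])$. So $a(n)=\beta$ and $n$ is primitive. By Theorem~\ref{ekrthm} we can take $H=T(mn)$ with $m$ large.
\end{proof}

We have made no attempt to estimate the constants, or the first power at which exact equality sets in. We also leave open whether the constant $C'$ in Theorem~\ref{mainthm}(2) can be chosen independently of $\beta$.

\end{document}
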